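\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[One-dimensional symmetry in half-spaces]{Elementary proofs of one-dimensional symmetry\\ for semilinear equations in half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beuvin and Farina showed that non-negative solutions of $-\Delta u=f(u)$ in $\R^N_+$ with zero boundary values are bounded and one-dimensional when $f$ grows at least linearly and either $N=2$, or $N\le 9$, $f\ge0$ and $u$ is monotone. We give short, self-contained proofs of both theorems.

The proof of the second one does not use the H\"older estimate for stable solutions. It works up to $N=11$, and it replaces the growth assumption by the optimal condition $\int_0^\infty f=+\infty$.
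\end{abstract}

\maketitle

\section{Introduction}

This note concerns classical solutions, with no restriction on their growth, of
\begin{equation}\label{P}
\left\{
\begin{array}{ccl}
-\Delta u=f(u)&\text{in}&\R^N_+,\\
u\ge0&\text{in}&\R^N_+,\\
u=0&\text{on}&\partial\R^N_+,
\end{array}
\right.
\end{equation}
where $\R^N_+=\{(x',x_N)\in\R^{N-1}\times\R: x_N>0\}$ and $N\ge2$. The problem governs boundary blow-ups in the theory of a priori bounds \cite{GS} and boundary layers in singular perturbations \cite{An}. In both settings one wants to know that $u$ is \textit{one-dimensional}, that is, a function of $x_N$ alone.

We recall the earlier results closest to ours. In the half-plane, the shape of the solutions is known for every $f$.

\textbf{Theorem A} (\cite{DS,FS1,FS2,BCN97}) \textit{Let $N=2$ and let $f$ be locally Lipschitz. A solution of \eqref{P} is either one-dimensional and periodic, or satisfies $\partial_2u>0$. In the second case it is one-dimensional as soon as it is bounded.}

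In higher dimensions, Dupaigne and Farina treated bounded solutions. They combined estimates of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} with a symmetry theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN93}.

\textbf{Theorem B} (\cite{DF}) \textit{If $N\le11$ and $f\ge0$ is of class $C^1$, every bounded solution of \eqref{P} is one-dimensional.}

Beuvin and Farina then removed the boundedness assumption.

\textbf{Theorem C} (\cite[Theorems 1.1 and 1.2]{BF}) \textit{Suppose that
\begin{equation}\label{lin}
\liminf_{t\to+\infty}f(t)/t>0 .
\end{equation}
A solution of \eqref{P} is bounded and one-dimensional in each of the following cases:
\begin{enumerate}
\item[(i)] $N=2$ and $f$ is locally Lipschitz;
\item[(ii)] $N\le9$, $f\ge0$ is of class $C^1$, and $\partial_Nu\ge0$.
\end{enumerate}}

They also reach $N=10$ when $f$ is convex or has polynomial growth, and they ask what happens for general $f$ when $N>9$. In arbitrary dimension, non-trivial monotone solutions have been excluded for $f\ge0$ with $f(0)=0$ and $f\not\equiv0$, provided that $f$ is convex and $C^2$ on $(0,+\infty)$ \cite{DSS} or, more generally, that $f(t)/t$ is non-decreasing \cite{LS}. These results do not contain Theorem C.

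We prove both parts of Theorem C without assuming any of the above. The first statement is that of \cite[Theorem 1.1]{BF}.

\begin{thm}\label{T1}
Let $f$ be locally Lipschitz on $[0,+\infty)$ and satisfy \eqref{lin}. Every solution $u\in C^2(\overline{\R^2_+})$ of \eqref{P} has the form $u=u_0(x_2)$ with $u_0$ bounded. The function $u_0$ is either periodic (possibly zero), or satisfies $u_0>0$ and $u_0'>0$ on $(0,+\infty)$.
\end{thm}

The proof in \cite{BF} bounds $u$ by studying the equation of its profile at infinity. Here the bound comes from one application of Green's formula on a square.

The second statement contains \cite[Theorems 1.2, 1.3 and 1.4]{BF}, and answers the question above for $N=10$ and $N=11$.

\begin{thm}\label{T2}
Let $2\le N\le11$, and let $f\in C^1([0,+\infty))$ satisfy
\begin{equation}\label{int}
f\ge0,\qquad\int_0^{+\infty}f(t)\,dt=+\infty .
\end{equation}
Let $u\in C^2(\overline{\R^N_+})$ solve \eqref{P}, with $\partial_Nu\ge0$. Then either $u\equiv0$, or $u=u_0(x_N)$ with $u_0$ bounded and $u_0>0$, $u_0'>0$ on $(0,+\infty)$.

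If $f>0$ on $(0,+\infty)$, or if $f$ is convex with $f(0)=0$, then $u\equiv0$ and $f(0)=0$.
\end{thm}

The integral condition cannot be weakened. If $f\ge0$ is integrable, the solution of $-u_0''=f(u_0)$ with $u_0(0)=0$ and $u_0'(0)=(1+2\int_0^\infty f)^{1/2}$ satisfies $u_0'\ge1$, so it is monotone and unbounded. We make no claim for $N\ge12$.

The proof of Theorem C(ii) in \cite{BF} starts from a universal $L^1$ bound. It upgrades this to an $L^\infty$ bound by the H\"older estimate for stable solutions \cite[Theorem 1.2]{CFRS}, and then invokes Theorem B. That H\"older estimate is the deepest ingredient; see \cite{Ca,HZZ} for later proofs.

We reverse the order, and never estimate $u$ in $L^\infty$. Two test functions show that the limit of $u$ as $x_N\to+\infty$ is a constant, possibly infinite. A comparison with a distance function then shows at once that the constant is finite and that $u$ is one-dimensional. The H\"older estimate, the universal $L^1$ bound, the equation of the limit profile and the theorem of \cite{BCN93} all become unnecessary.

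Several of the ingredients are known, and Section 3 gives the credit for each. The only facts used without proof are maximum principles, standard estimates for the Poisson equation, the Sobolev and Poincar\'e inequalities and, for Theorem \ref{T1} only, unique continuation.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L-mono}, either $u$ is one-dimensional and periodic, and there is nothing to prove, or $\partial_2u>0$. Assume the latter. By \eqref{lin} there are $A>0$ and $B\ge0$ with $f(t)\ge At-B$ for all $t\ge0$.

Given $(a,h)\in\R^2_+$, set $\ell=\pi\sqrt{2/A}$ and
\[
S=(a,a+\ell)\times(h,h+\ell),\qquad
\phi=\sin\frac{\pi(x_1-a)}{\ell}\,\sin\frac{\pi(x_2-h)}{\ell}.
\]
Then $-\Delta\phi=A\phi$ and $\int_S\phi=8/A$, and the integral of $|\partial_\nu\phi|$ over each side of $S$ equals $2$. We have $u\ge u(a,h)$ on the left side and $u\ge0$ on the others. Green's formula therefore gives
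\[
2u(a,h)\le\int_{\partial S}u\,|\partial_\nu\phi|=\int_S\big(Au-f(u)\big)\phi\le\frac{8B}{A}.
\]
Thus $u\le4B/A$, and $u$ is one-dimensional by Lemma \ref{L-angle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $\partial_Nu\ge0$ solves the linearized equation. By the strong maximum principle, either it vanishes identically, and then $u\equiv0$, or it is positive. Assume the latter. By Lemma \ref{L-prof},
\[
m:=\lim_{x_N\to+\infty}u(x',x_N)\in(0,+\infty]
\]
does not depend on $x'$. Put $F(s)=\int_0^sf$ and
\begin{equation}\label{Ts}
T_s(\sigma)=\int_0^\sigma\frac{d\tau}{\sqrt{2(F(s)-F(\tau))}}\in[0,+\infty],\qquad 0\le\sigma<s .
\end{equation}

Suppose that $m=+\infty$. By \eqref{int} there are $s_k\to+\infty$ with $f(s_k)>0$, and $F(s_k)\to+\infty$. Lemma \ref{L-bar}(i) gives $x_N\le T_{s_k}(u(x))\to0$ for every $x\in\R^N_+$, which is absurd.

Hence $m<+\infty$, and Lemma \ref{L-bar}(ii) gives $T_m(u(x))\le x_N$. Since $u$ takes every value in $(0,m)$, the function $T_m$ is finite on $[0,m)$. This forces
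\begin{equation}\label{Fm}
F(\sigma)<F(m)\qquad\text{for all }\sigma<m .
\end{equation}
So there are $s_k<m$ with $s_k\to m$ and $f(s_k)>0$, and Lemma \ref{L-bar}(i) gives $x_N\le T_{s_k}(u(x))\to T_m(u(x))$. We conclude that
\[
T_m(u(x))=x_N\qquad\text{in }\R^N_+ .
\]
As $T_m$ is strictly increasing, $u=u_0(x_N)$, with $0<u_0<m$ and $u_0'>0$ on $(0,+\infty)$.

Finally, $u_0$ is bounded and $-u_0''\to f(m)$ at infinity, so $f(m)=0$. This is impossible if $f>0$ on $(0,+\infty)$. If $f$ is convex with $f(0)=0$, it implies $f=0$ on $[0,m]$, contrary to \eqref{Fm}. In both cases $u\equiv0$, and the equation gives $f(0)=0$.
\end{proof}

\section{Auxiliary results}

The first three lemmas serve Theorem \ref{T2}. In all three we assume that
\begin{equation}\label{H}
0\le f\in C^1([0,+\infty)),\qquad u\in C^2(\overline{\R^N_+})\text{ solves \eqref{P}},\qquad\partial_Nu>0\text{ in }\R^N_+ .
\end{equation}
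In particular $u\in W^{3,2}_{loc}(\R^N_+)$, and each $\partial_iu$ solves $\Delta w+f'(u)w=0$.

For $\xi$ Lipschitz with compact support in $\R^N_+$, set $Q(\xi)=\int|\nabla\xi|^2-f'(u)\xi^2$. If $\varphi$ is another such function and $w\in C^1\cap W^{2,2}_{loc}$, an integration by parts gives
\begin{equation}\label{Q}
Q(w\varphi)=\int w^2|\nabla\varphi|^2-\int\varphi^2w\,\big(\Delta w+f'(u)w\big).
\end{equation}
Choosing $w=\partial_Nu$ and $\varphi=\xi/w$, we see that $Q(\xi)\ge0$ for every $\xi$. In other words, $u$ is stable.

We begin with the energy estimate of \cite[Proposition 2.5]{CFRS}. As there, the starting point is the inequality of Sternberg and Zumbrun \cite{SZ} and the divergence of $|\nabla u|\nabla u$. The original argument continues with level sets and an absorption lemma. We replace these steps by one weighted Sobolev inequality. Related estimates appear in \cite{Ca,HZZ}.

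\begin{lem}\label{L-en}
Assume \eqref{H}. If $\overline{B(y,2R)}\subset\R^N_+$ and $c\in\R$, then
\[
\int_{B(y,R)}|\nabla u|^2\le CR^{N-2}\Big(R^{-N}\int_{B(y,2R)}|u-c|\Big)^2 .
\]
\end{lem}

\begin{proof}
After a translation and a dilation, we work in $B_2$ with $R=1$. Fix $\eta\in C_c^\infty(B_{3/2})$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$, and set
\[
g=|\nabla u|^2,\qquad E=\int g\,\eta^N,\qquad\mathcal A=\big(|D^2u|^2-|\nabla|\nabla u||^2\big)^{1/2}.
\]
For $\zeta=\eta^{(N+2)/2}$, expanding the squares and using \eqref{Q} and $Q\ge0$ gives
\begin{equation}\label{SZ}
\int\mathcal A^2\eta^{N+2}=\sum_iQ(\zeta\,\partial_iu)-Q(\zeta|\nabla u|)\le\int g|\nabla\zeta|^2\le CE .
\end{equation}

At a point where $\nabla u\ne0$, choose coordinates with $\nabla u$ parallel to $e_1$. Then $\mathcal A^2=\sum_{i\ge2}\sum_j(\partial_{ij}u)^2$, so every second derivative other than $\partial_{11}u$ is at most $\mathcal A$ in modulus. Since $\Delta u\le0$, it follows that $|\partial_{11}u|\le-\partial_{11}u+C\mathcal A$. Moreover,
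\[
|\nabla g|\le2|\nabla u|\big(|\partial_{11}u|+\mathcal A\big),\qquad
\dv(|\nabla u|\nabla u)=|\nabla u|\big(\partial_{11}u+\Delta u\big)\le|\nabla u|\big(2\partial_{11}u+C\mathcal A\big).
\]
Therefore
\[
|\nabla g|\le-\dv(|\nabla u|\nabla u)+C|\nabla u|\mathcal A ,
\]
and this also holds where $\nabla u=0$, since all terms vanish there.

Multiply by $\eta^{N+1}$, integrate by parts, and use the Cauchy--Schwarz inequality with \eqref{SZ}. The result is $\int|\nabla(g\eta^{N+1})|\le CE$. By Sobolev's inequality, $\|g\eta^{N+1}\|_{N/(N-1)}\le CE$. H\"older's inequality with exponents $\frac{N+1}{N-1}$ and $\frac{N+1}2$ now yields
\[
E=\int(g\eta^{N+1})^{\frac N{N+1}}|\nabla u|^{\frac2{N+1}}\le(CE)^{\frac N{N+1}}\Big(\int_{B_{3/2}}|\nabla u|\Big)^{\frac2{N+1}},
\]
that is, $E\le C\|\nabla u\|^2_{L^1(B_{3/2})}$.

It remains to check that $\|\nabla u\|_{L^1(B_{3/2})}\le C\|u-c\|_{L^1(B_2)}$. Testing $\Delta u\le0$ with a cutoff gives $\|\Delta u\|_{L^1(B_{7/4})}\le C\|u-c\|_{L^1(B_2)}$. The Newtonian potential $v$ of $-\Delta u\,\mathbf 1_{B_{7/4}}$ then obeys the same bound in $W^{1,1}(B_2)$. We conclude by the gradient estimate for $u-c-v$, which is harmonic in $B_{7/4}$.
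\end{proof}

The next lemma is a version of the Liouville theorem \cite[Theorem 1]{DF} for the profile at infinity. The test function $x\cdot\nabla u$ comes from \cite{CFRS}, and our weight is a smooth form of those in \cite{DF,PZZ}. We test $u$ itself, with the horizontal dilation only. For this reason no equation or regularity is needed for the profile.

\begin{lem}\label{L-prof}
Assume \eqref{H} and $N\le11$. Then $\overline u(x')=\lim_{x_N\to+\infty}u(x',x_N)$ is a constant in $(0,+\infty]$.
\end{lem}

\begin{proof}
Adding dummy variables, we assume $N=11$. We may also assume that $m:=\inf\overline u$ is finite.

Regard $\overline u$ as a function on $\R^N$. It is the increasing limit of the superharmonic functions $u(\cdot+he_N)$, so it inherits their mean value inequality. Hence, for every $y$ and $R>|y|$,
\[
\omega(R):=R^{-N}\int_{B_R}(\overline u-m)\le R^{-N}\int_{B(y,2R)}(\overline u-m)\le C\big(\overline u(y)-m\big).
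\]
Thus $\overline u\in L^1_{loc}$ and $\omega(R)\to0$ as $R\to+\infty$. Lemma \ref{L-en} with $c=m$ and dominated convergence give
\begin{equation}\label{far}
\limsup_{h\to+\infty}\int_{B(he_N,3R)}|\nabla u|^2\le CR^9\,\omega(6R)^2 .
\end{equation}

Write $r=|x'|$ and $z=x'\cdot\nabla'u$, where $\nabla'$, $\dv'$ and $\Delta'$ act on $x'\in\R^{10}$. Then
\[
\Delta z+f'(u)z=2\Delta'u,\qquad
2z\Delta'u=\dv'\big(2z\nabla'u-|\nabla'u|^2x'\big)+8|\nabla'u|^2 .
\]
By \eqref{Q}, the inequality $Q\big(z\,\eta(r)\chi(x_N)\big)\ge0$ therefore reads
\begin{equation}\label{key}
\int\chi^2\Big\{(8\eta^2+2r\eta\eta')|\nabla'u|^2-\Big(\frac{4\eta\eta'}r+\eta'^2\Big)z^2\Big\}\le\int z^2\eta^2\chi'^2 .
\end{equation}

Let $R>1$, $L=R^4$ and $h>2L$. Fix a Lipschitz function $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$, and take
\[
\eta(r)=(1+r^2)^{-2}\,\zeta(r/R),\qquad\chi(x_N)=\zeta(|x_N-h|/L).
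\]
For $r<R$, the expression in braces equals
\[
\frac{8|\nabla'u|^2}{(1+r^2)^5}+\frac{16z^2}{(1+r^2)^6}.
\]
For $R<r<2R$, it is at least $-CR^{-8}|\nabla u|^2$. Since $r\eta\le1$, we also have $z^2\eta^2\chi'^2\le CR^{-8}|\nabla u|^2$. So \eqref{key} implies
\[
\int_{h-L}^{h+L}\!\!\int_{B_1'}|\nabla'u|^2\le CR^{-8}\int_{h-2L}^{h+2L}\!\!\int_{B'_{2R}}|\nabla u|^2 .
\]

Let $h\to+\infty$. The cylinder on the right is covered by at most $CL/R$ balls of radius $3R$ centred on the $x_N$-axis. By \eqref{far}, the upper limit of the right-hand side is at most $CL\,\omega(6R)^2$.

On the left, apply Poincar\'e's inequality on each horizontal slice and use that $u(\cdot,t)\to\overline u$ in $L^1(B_1')$. The lower limit of the left-hand side is then at least $L\delta^2/C$, where $\delta=\inf_{c\in\R}\int_{B_1'}|\overline u-c|$. Hence $\delta\le C\omega(6R)$ for every $R>1$, and $\delta=0$.

The origin of $\R^{10}$ was arbitrary, so $\overline u$ is almost everywhere equal to a constant. This constant is $m$, because $\omega(R)\to0$. By continuity $u\le m$ everywhere, and thus $\overline u\le m=\inf\overline u$.
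\end{proof}

The third lemma holds in every dimension. Radial barriers built from one-dimensional solutions are classical; compare \cite{An,CS,BCN93}. We invert the one-dimensional solution, so that the barrier becomes a distance function and no sliding is required. The case $m=+\infty$ is allowed, and this is what replaces the a priori bounds of \cite{BF}.

\begin{lem}\label{L-bar}
Assume \eqref{H} and $\overline u\equiv m\in(0,+\infty]$. Let $T_s$ be given by \eqref{Ts}.
\begin{enumerate}
\item[(i)] If $0<s<m$ and $f(s)>0$, then $x_N\le T_s(u(x))$ wherever $u(x)<s$.
\item[(ii)] If $m<+\infty$, then $T_m(u(x))\le x_N$ in $\R^N_+$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (ii), take $s=m$ and $\varepsilon>0$. In case (i), the average of $f$ over $[\tau,s]$ has a positive lower bound for $\tau\in[0,s)$, and we take $\varepsilon<0$ with $|\varepsilon|$ below this bound. In both cases
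\[
p(\tau):=\Big(2\int_\tau^s(f+\varepsilon)\Big)^{1/2}\ge c\sqrt{s-\tau}\qquad\text{on }[0,s]
\]
for some $c>0$. Hence $\psi(x):=\int_0^{u(x)}d\tau/p(\tau)$ is bounded and continuous on the closed set $K=\{x\in\overline{\R^N_+}:u(x)\le s\}$, and it vanishes on $\partial\R^N_+$.

Where $0<u<s$ we have $\nabla u=p(u)\nabla\psi$. Taking the divergence and using $pp'=-(f+\varepsilon)$, we get $p(u)\Delta\psi=(f(u)+\varepsilon)|\nabla\psi|^2-f(u)$. In particular, in that region,
\begin{equation}\label{eik}
|\nabla\psi|=1\quad\Longrightarrow\quad p(u)\Delta\psi=\varepsilon .
\end{equation}
Fix $a\in\R^{N-1}$ and set $M=(N-1)\max p$.

(i) Let $y=(a,h)$ and $d=\operatorname{dist}(y,K)$. The open sets $\{x':u(x',t)>s\}$ increase with $t$ and cover $\R^{N-1}$, so $d\to+\infty$ as $h\to+\infty$. Take $h$ so large that $d>M/|\varepsilon|$, and let $x^*$ minimize $\psi+|x-y|$ over $K$.

We cannot have $u(x^*)=s$. Indeed, $\partial_N\psi=\partial_Nu/p(u)$ would tend to $+\infty$ on approaching $x^*$ from below, so moving down from $x^*$ would decrease $\psi+|x-y|$.

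We cannot have $0<u(x^*)<s$ either. At such a point $|\nabla\psi|=1$ and $\Delta\psi\ge-(N-1)/d$, and \eqref{eik} would give $\varepsilon\ge-M/d$.

So $x^*\in\partial\R^N_+$, and the minimum is at least $h$. Evaluating at a point $(a,t)\in K$ with $t\le h$ gives $\psi(a,t)\ge t$. Since $h$ is arbitrarily large, (i) follows on letting $\varepsilon\uparrow0$.

(ii) Now $K=\overline{\R^N_+}$, and $0<u<s$ in $\R^N_+$. Let $y=(a,-h)$ with $h>M/\varepsilon$, and maximize $\psi-|x-y|$ over $K$. At an interior maximum we would have $|\nabla\psi|=1$ and $\Delta\psi\le(N-1)/h$, and \eqref{eik} would give $\varepsilon\le M/h$.

So the maximum is attained on $\partial\R^N_+$ and is at most $-h$. This gives $\psi(a,t)\le t$. Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

The last two lemmas together form Theorem A. They are known, and we prove them so that Theorem \ref{T1} does not rest on a quotation. In both, $f$ is locally Lipschitz and $u\in C^2(\overline{\R^2_+})$ solves \eqref{P}.

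The first uses the rotating lines and the unique continuation of \cite{DS,FS1,FS2}. We shorten the argument by distinguishing cases according to the normal derivative of $u$, rather than the sign of $f(0)$.

\begin{lem}\label{L-mono}
Either $u$ is one-dimensional and periodic, or $\partial_2u>0$ in $\R^2_+$.
\end{lem}

\begin{proof}
Suppose first that $\partial_2u\equiv0$ on $\partial\R^2_+$. For $a\in\R$, extend $w=u(\cdot+ae_1)-u$ by zero to $\R^2$. Then $w\in W^{2,2}_{loc}(\R^2)$ and $|\Delta w|\le c|w|$ with $c$ locally bounded. The unique continuation theorem \cite[Section 17.2]{Ho} states that such a function is zero if it vanishes on a non-empty open set. Hence $u=u_0(x_2)$, with $u_0(0)=u_0'(0)=0$.

If $u_0'$ has no positive zero, then $\partial_2u>0$. If $u_0'(T)=0$ for some $T>0$, uniqueness for the ODE makes $u_0$ symmetric about $T$. Then $u_0(2T)=u_0'(2T)=0$, and $u_0$ is $2T$-periodic.

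In the remaining case we may assume $\partial_2u(0,0)>0$. Let $x^{\lambda,\theta}$ be the reflection of $x$ in the line $x_2+\theta x_1=\lambda$, and put $w_{\lambda,\theta}(x)=u(x^{\lambda,\theta})-u(x)$. For $0\le t\le\lambda$ and $\rho=2(\lambda-t)/(1+\theta^2)$,
\[
w_{\lambda,\theta}(0,t)=\rho\,D(\lambda,\theta,t),\qquad
D(\lambda,\theta,t):=\int_0^1(\theta,1)\cdot\nabla u\big((0,t)+\tau\rho\,(\theta,1)\big)\,d\tau .
\]
The function $D$ is continuous and $D(0,0,0)>0$. Hence
\[
\Lambda:=\sup\{\mu:\ D(\lambda,0,t)>0\text{ for }0\le t\le\lambda\le\mu\}>0 .
\]

Let $0<\mu<\Lambda$. By compactness, $D(\lambda,\theta,t)>0$ for $0\le t\le\lambda\le\mu$ whenever $\theta>0$ is small. Fix such a $\theta$, and for $0<\lambda\le\mu$ consider the triangle
\[
\mathcal T_\lambda=\{x_1>0,\ x_2>0,\ x_2+\theta x_1<\lambda\}.
\]
There $w_{\lambda,\theta}$ solves $\Delta w+cw=0$, with $c$ bounded uniformly in $\lambda$. It is non-negative on $\partial\mathcal T_\lambda$ and positive at the origin. By the maximum principle in sets of small measure \cite{BN}, there is $\delta>0$ such that $\mathcal T_\lambda\cap\{w_{\lambda,\theta}<0\}$ is empty whenever its measure is less than $\delta$.

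The set of $\lambda\in(0,\mu]$ for which $w_{\lambda,\theta}\ge0$ in $\mathcal T_\lambda$ therefore contains all small $\lambda$, and it is closed. It is also open: for $\lambda$ in this set the strong maximum principle gives $w_{\lambda,\theta}>0$ in $\mathcal T_\lambda$, so the negativity set has small measure for nearby values of $\lambda$. Thus $w_{\mu,\theta}\ge0$ in $\mathcal T_\mu$.

Let $\theta\to0$, and repeat the argument for $u(-x_1,x_2)$. We obtain $w_{\mu,0}\ge0$ in the strip $\{0<x_2<\mu\}$. By continuity this holds for every finite $\mu\in(0,\Lambda]$.

For such $\mu$ we have $w_{\mu,0}(0,0)=u(0,2\mu)>0$. Otherwise $u$ would have an interior minimum at $(0,2\mu)$, so that $\partial_2w_{\mu,0}(0,0)=-\partial_2u(0,0)<0$, and $w_{\mu,0}$ would take negative values. The strong maximum principle and Hopf's lemma now give $w_{\mu,0}>0$ in the strip and $\partial_2u>0$ on $\{x_2=\mu\}$. In particular $D(\mu,0,t)>0$ for $0\le t\le\mu$.

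If $\Lambda$ were finite, this fact for $\mu=\Lambda$ and the continuity of $D$ would contradict the definition of $\Lambda$. So $\Lambda=+\infty$, and $\partial_2u>0$ in $\R^2_+$.
\end{proof}

The final lemma is due to Berestycki, Caffarelli and Nirenberg \cite{BCN97}. The use of the angle of the gradient follows Farina \cite{Fa}.

\begin{lem}\label{L-angle}
If $u$ is bounded and $\partial_2u>0$ in $\R^2_+$, then $u$ is one-dimensional.
\end{lem}

\begin{proof}
By standard estimates, $\nabla u$ is bounded and $u\in W^{3,2}_{loc}(\R^2_+)$. Put
\[
\vartheta=\arctan\frac{\partial_1u}{\partial_2u},\qquad
X=|\nabla u|^2\nabla\vartheta=\partial_2u\,\nabla\partial_1u-\partial_1u\,\nabla\partial_2u .
\]
Since $\nabla(\Delta u)=-\nabla(f(u))$ is parallel to $\nabla u$ almost everywhere, $\dv X=0$.

We have $|\vartheta|\le\frac\pi2|\sin\vartheta|$, that is, $|\vartheta||\nabla u|\le\frac\pi2|\partial_1u|$. Hence $|\vartheta X|\le\frac\pi2|\partial_1u||D^2u|$, which tends to zero locally uniformly as $x_2\to0$.

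Let $\zeta$ be Lipschitz with compact support in $\R^2$. Multiply $\dv X=0$ by $\vartheta\zeta^2$, integrate over $\{x_2>\delta\}$, apply Young's inequality, and let $\delta\to0$. The boundary term disappears, and
\[
\int_{\R^2_+}|\nabla u|^2|\nabla\vartheta|^2\zeta^2\le4\int_{\R^2_+}\vartheta^2|\nabla u|^2|\nabla\zeta|^2\le\pi^2\|\nabla u\|_\infty^2\int_{\R^2}|\nabla\zeta|^2 .
\]
For $\zeta=\min\{1,(2-\ln|x|/\ln R)^+\}$, the right-hand side tends to zero as $R\to+\infty$. So $\vartheta$ is constant, and $u$ is constant along the lines of direction $(1,-\tan\vartheta)$. As $u>0$ in $\R^2_+$, these lines cannot meet the boundary. Hence $\vartheta=0$.
\end{proof}

\subsection{Notations}\quad

$B(y,R)$: the open ball of $\R^N$ with centre $y$ and radius $R$.

$B_R$, $B'_R$: the balls of radius $R$ about the origin in $\R^N$ and in $\R^{N-1}$.

$e_1,\dots,e_N$: the canonical basis of $\R^N$; $\partial_i=\partial/\partial x_i$.

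$|D^2u|$: the Frobenius norm of the Hessian.

$C$: a positive constant that depends only on $N$ and may change from line to line.

\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, \textit{Uniqueness of the solution of a semilinear boundary value problem}, Math. Ann. 272 (1985), 129--138.

\bibitem{BCN93} H. Berestycki, L. Caffarelli, L. Nirenberg, \textit{Symmetry for elliptic equations in a half space}, in Boundary Value Problems for Partial Differential Equations and Applications, Masson, Paris, 1993, 27--42.

\bibitem{BCN97} H. Berestycki, L. Caffarelli, L. Nirenberg, \textit{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa 25 (1997), 69--94.

\bibitem{BN} H. Berestycki, L. Nirenberg, \textit{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BF} N. Beuvin, A. Farina, \textit{One-dimensional symmetry results for semilinear equations and inequalities on half-spaces}, arXiv:2509.08431.

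\bibitem{Ca} X. Cabr\'e, \textit{H\"older regularity of stable solutions to semilinear elliptic equations up to $\R^9$: full quantitative proofs}, arXiv:2205.11352.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, J. Serra, \textit{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. 224 (2020), 187--252.

\bibitem{CS} Ph. Cl\'ement, G. Sweers, \textit{Existence and multiplicity results for a semilinear elliptic eigenvalue problem}, Ann. Scuola Norm. Sup. Pisa 14 (1987), 97--121.

\bibitem{DS} L. Damascelli, B. Sciunzi, \textit{Monotonicity of the solutions of some quasilinear elliptic equations in the half-plane, and applications}, Differential Integral Equations 23 (2010), 419--434.

\bibitem{DF} L. Dupaigne, A. Farina, \textit{Classification and Liouville-type theorems for semilinear elliptic equations in unbounded domains}, Anal. PDE 15 (2022); arXiv:1912.11639.

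\bibitem{DSS} L. Dupaigne, B. Sirakov, Ph. Souplet, \textit{A Liouville-type theorem for the Lane--Emden equation in a half-space}, Int. Math. Res. Not. (2022).

\bibitem{Fa} A. Farina, \textit{One-dimensional symmetry for solutions of quasilinear equations in $\R^2$}, Boll. Unione Mat. Ital. Sez. B (8) 6 (2003), 685--692.

\bibitem{FS1} A. Farina, B. Sciunzi, \textit{Qualitative properties and classification of nonnegative solutions to $-\Delta u=f(u)$ in unbounded domains when $f(0)<0$}, Rev. Mat. Iberoam. 32 (2016), 1311--1330.

\bibitem{FS2} A. Farina, B. Sciunzi, \textit{Monotonicity and symmetry of nonnegative solutions to $-\Delta u=f(u)$ in half-planes and strips}, Adv. Nonlinear Stud. 17 (2017); arXiv:1701.04720.

\bibitem{GS} B. Gidas, J. Spruck, \textit{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

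\bibitem{Ho} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{HZZ} L.-H. Huang, Y. Zhou, W. Zou, \textit{Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities}, arXiv:2610.21641.

\bibitem{LS} Y. Li, Ph. Souplet, \textit{Liouville theorem for monotone solutions of the Lane--Emden system in a half-space}, arXiv:2611.02113.

\bibitem{PZZ} F. Peng, Y. R.-Y. Zhang, Y. Zhou, \textit{Optimal regularity and Liouville property for stable solutions to semilinear elliptic equations in $\R^n$ with $n\ge10$}, arXiv:2105.02535.

\bibitem{SZ} P. Sternberg, K. Zumbrun, \textit{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\end{thebibliography}

\end{document}
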